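\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\begin{document}

\title[The $L^\infty$ resolvent estimate for bidomain equations]{A direct proof of the $L^\infty$ resolvent estimate for bidomain equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short direct proof of the $L^\infty$ resolvent estimate of Giga and Kajiwara for bidomain equations.
It uses a reflection, a Fourier computation on one annulus and the energy identity, and it needs neither compactness nor $L^p$ theory.
The estimate was stated for all uniformly $C^2$-domains.
We show that it is false in that generality, even in the whole space and the half space.
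We prove it exactly as stated on every bounded $C^2$-domain, and with one additional term on every uniformly $C^2$-domain.
\end{abstract}

\maketitle

\section{Introduction}

In the bidomain model of cardiac tissue $\Omega\subset\R^d$, the intra- and extra-cellular potentials $u_i$, $u_e$ and the ionic variables $w$ obey
\begin{align*}
&\partial_tu+f(u,w)-\nabla\cdot(\sigma_i\nabla u_i)=s_i&&\text{in }(0,\infty)\times\Omega,\\
&\partial_tu+f(u,w)+\nabla\cdot(\sigma_e\nabla u_e)=-s_e&&\text{in }(0,\infty)\times\Omega,\\
&\partial_tw+g(u,w)=0,\quad u=u_i-u_e&&\text{in }(0,\infty)\times\Omega,\\
&\sigma_i\nabla u_i\cdot n=\sigma_e\nabla u_e\cdot n=0&&\text{on }(0,\infty)\times\partial\Omega.
\end{align*}
The conductivities $\sigma_{i,e}$, the applied currents $s_{i,e}$ and the nonlinearities $f,g$ are prescribed, and $n$ is the outer unit normal.
See \cite{KS} for the physiological background.

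Well-posedness in Hilbert spaces goes back to Colli Franzone and Savar\'e \cite{CS}.
Bourgault, Coudi\`ere and Pierre \cite{BCP} eliminated $u_i$ and $u_e$ by means of a nonlocal self-adjoint operator in $L^2$, the bidomain operator.
Giga and Kajiwara \cite{GK} based an $L^p$ and $L^\infty$ theory of this operator on an $L^\infty$ resolvent estimate \cite[Theorem 2.3]{GK}.
They approached that estimate by contradiction, through a blow-up argument, $W^{2,p}$ estimates and uniqueness theorems in the whole space and the half space.
Later Hieber and Pr\"uss \cite{HP} obtained a bounded $H^\infty$-calculus in $L^p$, $1<p<\infty$, on bounded domains.
The usual passage from $L^p$ to $L^\infty$, due to Masuda and Stewart (see \cite[Chapter 3]{Lun}), localizes an $L^p$ theory that is already available.
We are not aware of an earlier direct proof of the $L^\infty$ estimate.

The purpose of this paper is to give such a proof.
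We must first point out that \cite[Theorem 2.3]{GK} cannot be proved as it is written, because it allows unbounded domains, and there it can fail (Theorem \ref{counter}).
We prove the stated estimate, with all its gradient terms, on every bounded $C^2$-domain.
This is the setting of all the applications in \cite{GK}.
We also prove it in the whole space and the half space for constant conductivities.
Both cases follow from a corrected estimate that holds on every uniformly $C^2$-domain (Theorem \ref{main}).

The idea is as follows.
Testing the resolvent equation with a bump function bounds $u$ in terms of $G=\|\nabla u_i\|_\infty+\|\nabla u_e\|_\infty$, so only $G$ has to be estimated.
We freeze the coefficients at a point, mollify $\nabla u_{i,e}$ at scale $t$, and differentiate in $t$.
The derivative involves only frequencies of size $1/t$, where the symbol of the system is smooth and invertible.
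Up to a lower order term, it is at most a constant times
\[
\frac{\|s\|_\infty}{1+|\lambda|t^2}+G,
\]
where $s$ is the source and $\lambda$ is the resolvent parameter.
Integration over $0<t<\delta$ gives $|\lambda|^{-1/2}\|s\|_\infty+\delta G$, and the second term is absorbed.
There remains an average of $\nabla u_{i,e}$ at the fixed scale $\delta$, which on a bounded domain is controlled by the energy.
Thus the singularity of the inverse symbol at frequency zero never has to be examined.

The use of the Fourier symbol and of an even reflection at the boundary comes from the uniqueness step of \cite{GK}.
Freezing coefficients and treating one frequency scale at a time is the classical Littlewood--Paley route to Schauder estimates (see, e.g., \cite{Tay}), and the integration in $t$ is a form of Calder\'on's reproducing formula.
The counterexample uses an argument of de Leeuw and Mirkil \cite{dLM}.
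No result of \cite{GK} or \cite{HP} is used.

Section 2 contains the assumptions and the two theorems.
The estimate is proved in Section 3, and the counterexample is constructed in Section 4.
In Section 5 we deduce the resolvent bounds for the bidomain operator in $L^p$ and $L^\infty$.

\section{The resolvent estimate}

\subsection{Assumptions and notations}

Let $d\ge2$, and write $x=(x',x_d)$.
A domain $\Omega\subset\R^d$ is \emph{uniformly $C^2$} if there are $r_0,K_0>0$ with the following property.
Each boundary point is the origin of a Cartesian coordinate system in which
\begin{equation}\label{chart}
\Omega\cap B(0,r_0)=\{x\in B(0,r_0)\mid x_d>\gamma(x')\},\qquad\|\gamma\|_{C^2(\R^{d-1})}\le K_0 .
\end{equation}
After rotating and changing $r_0$ and $K_0$, we may and do assume $\nabla\gamma(0)=0$.

The conductivities $\sigma_{i,e}\in C^1(\overline\Omega)$ are real symmetric matrices with bounded first derivatives.
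We assume that, for some constants $0<\underline\sigma<\overline\sigma$,
\begin{gather}
\underline\sigma|\xi|^2\le\langle\sigma_{i,e}(x)\xi,\xi\rangle\le\overline\sigma|\xi|^2\qquad(x\in\overline\Omega,\ \xi\in\R^d),\label{UE}\\
n(x)\text{ is an eigenvector of }\sigma_i(x)\text{ and of }\sigma_e(x)\qquad(x\in\partial\Omega).\label{EV}
\end{gather}
These are the assumptions of \cite{GK}, where \eqref{EV} is expressed as the equivalence of the conditions $\sigma_{i,e}\nabla v\cdot n=0$ and $\nabla v\cdot n=0$.

Put $\Sigma_{\theta,M}=\{\lambda\in\mathbb C\mid|\arg\lambda|<\theta,\ |\lambda|>M\}$.
Taking the real part of $e^{-\mathrm i(\arg\mu)/2}(\mu\alpha+\beta)$, we see that
\begin{equation}\label{sector}
|\mu\alpha+\beta|\ge\sin(\varepsilon/2)\,(|\mu|\alpha+\beta)\qquad(\mu\in\Sigma_{\pi-\varepsilon,0},\ \alpha,\beta\ge0).
\end{equation}
The index $j$ ranges over $\{i,e\}$, and $q$ is the column vector with entries $q_i=1$, $q_e=-1$.
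The $L^p$ norm is denoted by $\|\cdot\|_p$.

\subsection{Statement of the results}

The resolvent problem is
\[
(\ast)\quad
\begin{cases}
\lambda u-\nabla\cdot(\sigma_i\nabla u_i)=s&\text{in }\Omega,\\
\lambda u+\nabla\cdot(\sigma_e\nabla u_e)=s&\text{in }\Omega,\\
u=u_i-u_e&\text{in }\Omega,\\
\sigma_i\nabla u_i\cdot n=\sigma_e\nabla u_e\cdot n=0&\text{on }\partial\Omega.
\end{cases}
\]
A \emph{strong solution} is a solution with $u,u_{i,e}\in\bigcap_{d<p<\infty}W^{2,p}_{loc}(\overline\Omega)\cap W^{1,\infty}(\Omega)$.
We shall use only that these functions are $C^1$ on $\overline\Omega$, are bounded together with their gradients, and satisfy
\begin{equation}\label{weak}
\int_\Omega\sigma_j\nabla u_j\cdot\nabla\phi\,dx=q_j\int_\Omega(s-\lambda u)\phi\,dx\qquad(\phi\in C^1_0(\R^d)).
\end{equation}
Set
\begin{align*}
N&:=\sup_{\Omega}\Big(|\lambda||u|+|\lambda|^{1/2}\big(|\nabla u|+|\nabla u_i|+|\nabla u_e|\big)\Big),\\
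[u_e]&:=\min\Big\{\|u_e\|_\infty,\ \sup_{x\in\Omega}\|\nabla u_e\|_{L^2(\Omega\cap B(x,1))}\Big\}.
\end{align*}

\begin{theorem}[$L^\infty$ resolvent estimate]\label{main}
Suppose that $\Omega$ is uniformly $C^2$ and that $\sigma_{i,e}$ are as above, and fix $\varepsilon\in(0,\pi/2)$.
There are $C,M>0$ such that every strong solution of $(\ast)$ with $\lambda\in\Sigma_{\pi-\varepsilon,M}$ and $s\in L^\infty(\Omega)$ satisfies
\begin{equation}\label{general}
N\le C\big(\|s\|_\infty+|\lambda|^{1/2}[u_e]\big).
\end{equation}
If $\Omega$ is bounded, or if $\Omega$ is $\R^d$ or $\R^d_+$ and $\sigma_{i,e}$ are constant, then
\begin{equation}\label{GKest}
N\le C\|s\|_\infty .
\end{equation}
\end{theorem}

\begin{theorem}[Failure on unbounded domains]\label{counter}
Let $\Omega$ be $\R^d$ or $\R^d_+=\{x_d>0\}$, and let
\[
\sigma_i=(2+\sin x_1)I,\qquad\sigma_e=(2-\sin x_1)I .
\]
There is $C_0=C_0(d)>0$ such that for every real $\lambda\ge1$ one can find Schwartz functions $u,u_i,u_e,s$ that solve $(\ast)$ and satisfy
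\[
\|s\|_{L^\infty(\Omega)}\le C_0,\qquad\|u\|_{L^\infty(\Omega)}\ge1/C_0 .
\]
\end{theorem}

\begin{remark}
(i) In \cite[Theorem 2.3]{GK}, \eqref{GKest} is asserted for every uniformly $C^2$-domain.
The data of Theorem \ref{counter} meet all the hypotheses, yet even $|\lambda|\|u\|_\infty\le C\|s\|_\infty$ fails for them.
So the last term of \eqref{general} cannot be dropped in general.

(ii) Clearly $|\lambda|^{1/2}[u_e]\le CN$.
Hence, for any given $\Omega$ and $\sigma_{i,e}$, \eqref{general} shows that \eqref{GKest} holds if and only if the weaker bound $|\lambda|^{1/2}[u_e]\le C\|s\|_\infty$ does.

(iii) In Step 4 of the proof in \cite{GK}, the blow-up limits $w_{i,e}$ are taken to be bounded, although the normalization bounds only their gradients and their difference.
This does not exclude the limit $w=0$, $w_i=w_e=x_1$.
The point arises for bounded $\Omega$ as well; in our proof it is settled by the energy identity.
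\end{remark}

\section{Proof of the resolvent estimate}

The proof of Theorem \ref{main} has four steps, of which the first is the main one.
Constants $C$ depend only on $\Omega$, $\sigma_{i,e}$ and $\varepsilon$.

\step{Step 1 (Constant coefficients)}

\begin{lemma}\label{key}
Let $\sigma^0_{i,e}$ be constant real symmetric matrices satisfying \eqref{UE}, and let $\lambda\in\Sigma_{\pi-\varepsilon,0}$.
Let $V=(v_i,v_e)$ be Lipschitz on $\R^d$, compactly supported and $C^1$ near $0$.
Suppose that, in the sense of distributions,
\begin{equation}\label{frozen}
\lambda q_j(v_i-v_e)-\nabla\cdot(\sigma^0_j\nabla v_j)=q_jf+g_j+\nabla\cdot F_j\quad\text{in }\R^d,
\end{equation}
where $f,g_j,F_j$ are bounded and compactly supported, $|g_j(y)|\le L$ and $|F_j(y)|\le L|y|$.
Then for every $\delta>0$
\[
|\nabla V(0)|\le C\big(|\lambda|^{-1/2}\|f\|_\infty+\delta L+\delta^{-d-1}\|V\|_1\big),
\]
where $C$ depends only on $d$, $\underline\sigma$, $\overline\sigma$ and $\varepsilon$.
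\end{lemma}

\begin{proof}
Put $a_j(\xi)=\langle\sigma^0_j\xi,\xi\rangle$ and $b=a_ia_e/(a_i+a_e)$.
If $H$ is the vector of right-hand sides of \eqref{frozen}, then $P_\lambda\widehat V=\widehat H$, where
\[
P_\mu=\begin{pmatrix}\mu+a_i&-\mu\\-\mu&\mu+a_e\end{pmatrix},\qquad D_\mu:=\det P_\mu=(a_i+a_e)(\mu+b).
\]
For $\mu\in\Sigma_{\pi-\varepsilon,0}$ and $\xi\ne0$ we have
\[
P_\mu^{-1}=\frac1{D_\mu}\begin{pmatrix}\mu+a_e&\mu\\\mu&\mu+a_i\end{pmatrix},\qquad
P_\mu^{-1}q=\frac1{D_\mu}\begin{pmatrix}a_e\\-a_i\end{pmatrix}.
\]
On the annulus $\mathcal A=\{1\le|\xi|\le2\}$ the functions $a_j$ and $b$ are smooth and at least $\underline\sigma/2$.
By \eqref{sector}, each $\xi$-derivative of $1/D_\mu$ is therefore $O((1+|\mu|)^{-1})$ on $\mathcal A$.
Thus
\begin{equation}\label{symbol}
\|P_\mu^{-1}\|_{C^{d+2}(\mathcal A)}\le C,\qquad\|P_\mu^{-1}q\|_{C^{d+2}(\mathcal A)}\le\frac C{1+|\mu|}.
\end{equation}

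Fix a Schwartz function $\psi$ such that $\chi=\widehat\psi$ equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$.
Let $\psi_t=t^{-d}\psi(\cdot/t)$, fix $k\in\{1,\dots,d\}$, and set
\[
J(t):=(\psi_t*\partial_kV)(0)=(2\pi)^{-d}\int\chi(t\xi)\,\mathrm i\xi_k\widehat V(\xi)\,d\xi .
\]
Then $J(t)\to\partial_kV(0)$ as $t\to0$, and $|J(\delta)|\le C\delta^{-d-1}\|V\|_1$.
Since $P_\lambda(\xi)^{-1}=t^2P_{\lambda t^2}(t\xi)^{-1}$, differentiation gives
\[
J'(t)=(2\pi)^{-d}\int m_t(t\xi)\widehat H(\xi)\,d\xi,\qquad
m_t(\xi):=\mathrm i\xi_k\,(\xi\cdot\nabla\chi(\xi))\,P_{\lambda t^2}(\xi)^{-1}.
\]
The matrix $m_t$ is smooth and supported in $\mathcal A$.
By \eqref{symbol} and integration by parts, its inverse Fourier transform $K_t$ satisfies
\[
|K_t(y)|+|\nabla K_t(y)|+(1+|\lambda|t^2)|K_t(y)q|\le C(1+|y|)^{-d-2}.
\]
Write $g=(g_i,g_e)$, and let $F^l$ be the pair of $l$-th components of $F_i$ and $F_e$.
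In the variable $y$, the formula for $J'$ reads
\[
J'(t)=\int\Big(K_t(y)q\,f(-ty)+K_t(y)g(-ty)+\frac1t\sum_{l=1}^d\partial_lK_t(y)F^l(-ty)\Big)dy .
\]
As $|F_j(-ty)|\le Lt|y|$, we obtain
\[
|J'(t)|\le C\Big(\frac{\|f\|_\infty}{1+|\lambda|t^2}+L\Big).
\]
Now integrate over $(0,\delta)$ and use $\int_0^\infty(1+|\lambda|t^2)^{-1}dt=\frac\pi2|\lambda|^{-1/2}$.
\end{proof}

\step{Step 2 (Reflection)}

Let $B=B(0,r)$, where $r\in(0,1)$ is small and depends only on $d$, $r_0$ and $K_0$.
Fix $x_0\in\Omega$ and put $h=\operatorname{dist}(x_0,\partial\Omega)$.
We define a Lipschitz map $\Phi:B\to\overline\Omega\cap B(x_0,1)$.
If $h\ge r$, let $\Phi(y)=x_0+y$.
If $h<r$, use the coordinates \eqref{chart} at a boundary point nearest to $x_0$.
Then $x_0=(0,h)$, and we let
\[
\Phi(y)=\big(y',\ \gamma(y')+|y_d+h|\big).
\]
In both cases $\Phi$ is $C^1$ near $0$, $\Phi(0)=x_0$ and $D\Phi(0)=I$.
Moreover, $\Phi$ is at most two-to-one, $|D\Phi|\le C$ and $|\det D\Phi|=1$ a.e.
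Put
\[
\tilde u_j=u_j\circ\Phi,\quad\tilde u=u\circ\Phi,\quad\tilde s=s\circ\Phi,\quad
\tilde\sigma_j=(D\Phi)^{-1}(\sigma_j\circ\Phi)(D\Phi)^{-T}.
\]
We claim that
\begin{align}
\lambda q_j\tilde u-\nabla\cdot(\tilde\sigma_j\nabla\tilde u_j)&=q_j\tilde s&&\text{weakly in }B,\label{ball}\\
|\tilde\sigma_j(y)-\sigma_j(x_0)|&\le C|y|&&\text{for a.e. }y\in B.\label{lip}
\end{align}
This is clear if $h\ge r$, so let $h<r$.

On $B^\pm=\{y\in B\mid\pm(y_d+h)>0\}$ the map $\Phi$ agrees with the volume-preserving diffeomorphism $\Phi^\pm(y)=(y',\gamma(y')\pm(y_d+h))$ of $\R^d$.
Since $r$ is small, $\Phi^\pm(B)\subset B(0,r_0)$, and so $\Omega\cap\Phi^\pm(B)=\Phi^\pm(B^\pm)$.
Given $\phi\in C_0^\infty(B)$, insert $\phi\circ(\Phi^\pm)^{-1}$ in \eqref{weak} and change variables.
This gives
\[
\int_{B^\pm}\tilde\sigma_j\nabla\tilde u_j\cdot\nabla\phi\,dy=q_j\int_{B^\pm}(\tilde s-\lambda\tilde u)\phi\,dy,
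\]
and the sum of these two identities is \eqref{ball}.

Let $R=\operatorname{diag}(1,\dots,1,-1)$.
We have $\nabla\gamma(y')=O(|y|)$ and $\sigma_j(\Phi(y))=\sigma_j(x_0)+O(|y|)$.
Hence $\tilde\sigma_j=\sigma_j(x_0)+O(|y|)$ on $B^+$, and $\tilde\sigma_j=R\sigma_j(x_0)R+O(|y|)$ on $B^-$.
On $B^-$ we also have $h<|y|$, so that $\sigma_j(x_0)=\sigma_j(0)+O(|y|)$.
Finally $R\sigma_j(0)R=\sigma_j(0)$ by \eqref{EV}.
This proves \eqref{lip}.

\step{Step 3 (Absorption)}

Let $|\lambda|\ge1$ and $G=\|\nabla u_i\|_\infty+\|\nabla u_e\|_\infty$, which is finite.
The functions $\tilde u$ and $\tilde u_j$ have Lipschitz constants at most $CG$.
Fix a nonnegative $\eta\in C_0^\infty(B)$ that equals $1$ near $0$.
Test \eqref{ball} for $j=i$ with $\eta(|\lambda|^{1/2}y)$, and divide by the integral of this function.
On its support, $|\tilde u-u(x_0)|\le C|\lambda|^{-1/2}G$.
As $x_0$ is arbitrary, we get
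\begin{equation}\label{ubound}
|\lambda|\|u\|_\infty\le\|s\|_\infty+C|\lambda|^{1/2}G .
\end{equation}

To estimate $G$, let $c$ be the mean of $\tilde u_e$ over $B$, and put $v_j=\eta(\tilde u_j-c)$.
By \eqref{ball} and the product rule, $V=(v_i,v_e)$ solves \eqref{frozen} with $\sigma_j^0=\sigma_j(x_0)$, $f=\eta\tilde s$ and
\[
g_j=-\nabla\eta\cdot\tilde\sigma_j\nabla\tilde u_j,\qquad
F_j=\eta(\tilde\sigma_j-\sigma^0_j)\nabla\tilde u_j-(\tilde u_j-c)\sigma_j^0\nabla\eta .
\]
We have $|\tilde u_j-c|\le CG+\|u\|_\infty$ and $|\nabla\eta(y)|\le C|y|$.
Together with \eqref{lip}, this shows that Lemma \ref{key} applies with $L=C(G+\|u\|_\infty)$.
Next, $\|\tilde u_e-c\|_{L^1(B)}$ is at most $C\|u_e\|_\infty$, and by Poincar\'e's inequality on $B$ it is also at most $C\|\nabla u_e\|_{L^2(\Omega\cap B(x_0,1))}$.
Hence $\|V\|_1\le C([u_e]+\|u\|_\infty)$.
Since $\nabla v_j(0)=\nabla u_j(x_0)$, taking the supremum over $x_0$ yields
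\[
G\le C\Big(|\lambda|^{-1/2}\|s\|_\infty+\delta\big(G+\|u\|_\infty\big)+\delta^{-d-1}\big([u_e]+\|u\|_\infty\big)\Big).
\]
Fix $\delta$ with $C\delta=1/2$, and then use \eqref{ubound} to bound $\|u\|_\infty$.
The result is
\[
G\le C\big(|\lambda|^{-1/2}\|s\|_\infty+[u_e]\big)+C|\lambda|^{-1/2}G .
\]
The last term is absorbed if $|\lambda|>M$ with $M$ large.
As $N\le|\lambda|\|u\|_\infty+2|\lambda|^{1/2}G$, another use of \eqref{ubound} gives \eqref{general}.

\step{Step 4 (Removal of the additional term)}

Suppose that $\Omega$ is bounded.
Take $\phi=\bar u_j$ in \eqref{weak} and sum over $j$:
\[
\lambda\|u\|_2^2+\sum_j\int_\Omega\sigma_j\nabla u_j\cdot\nabla\bar u_j\,dx=\int_\Omega s\bar u\,dx .
\]
By \eqref{sector} and \eqref{UE}, $|\lambda|\|u\|_2^2+\|\nabla u_e\|_2^2\le C\|s\|_2\|u\|_2$.
Therefore
\begin{equation}\label{energy}
|\lambda|\|u\|_2+|\lambda|^{1/2}\|\nabla u_e\|_2\le C\|s\|_2 .
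\end{equation}
Thus $|\lambda|^{1/2}[u_e]\le C|\Omega|^{1/2}\|s\|_\infty$, and \eqref{GKest} follows from \eqref{general}.

Suppose instead that $\Omega$ is $\R^d$ or $\R^d_+$ and that $\sigma_{i,e}$ are constant.
For $\rho\ge1$ the functions $u_j(\rho x)$ solve $(\ast)$ with parameter $\rho^2\lambda$ and source $\rho^2s(\rho x)$.
For them, \eqref{general} gives $N\le C(\|s\|_\infty+\rho^{-1}|\lambda|^{1/2}\|u_e\|_\infty)$.
Letting $\rho\to\infty$, we obtain \eqref{GKest}.
This proves Theorem \ref{main}.\qed

\section{A counterexample on unbounded domains}

We now prove Theorem \ref{counter}.
In this section $C$ depends only on $d$.
We work on $\R^d$ with functions that are even in $x_d$.
Their restrictions to $\R^d_+$ satisfy the boundary conditions and have the same $L^\infty$ norms.

\step{Step 1 (A low frequency profile)}

Fix $\lambda\ge1$.
Let $T=\lambda\Delta-\frac18\partial_1^2$, and let $X$ be the space of functions $\Theta$ with $\widehat\Theta\in C_0^\infty(B(0,1/2))$.
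We claim that some $\Theta\in X$ satisfies $|\Delta\Theta(0)|>\|T\Theta\|_\infty$.

The argument is that of \cite{dLM}.
If the claim were false, the Hahn--Banach and Riesz theorems would give a finite complex measure $\nu$ with $\Delta\Theta(0)=\int T\Theta\,d\nu$ for all $\Theta\in X$.
By Fourier inversion,
\[
\int e^{\mathrm ix\cdot\xi}\,d\nu(x)=\frac{|\xi|^2}{\lambda|\xi|^2-\xi_1^2/8}\qquad(0<|\xi|<1/2).
\]
The left-hand side is continuous at $\xi=0$.
The right-hand side has different limits along the $\xi_1$-axis and the $\xi_2$-axis, a contradiction.

Replacing $\Theta$ by its even part in $x_d$ preserves $\Delta\Theta(0)$ and does not increase $\|T\Theta\|_\infty$.
After normalization we thus have $\Theta\in X$, even in $x_d$, such that $w:=\Delta\Theta$ satisfies
\[
\|w\|_\infty=1,\qquad\|T\Theta\|_\infty\le1 .
\]
With $\psi_t$ as in the proof of Lemma \ref{key}, we have $w=\psi_2*w$, and so $\|\nabla w\|_\infty\le C$.

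\step{Step 2 (Modulation)}

Put $u=w\cos x_1$.
Then $2u\cos x_1=w+w\cos2x_1$, and the Fourier transform of the last term vanishes for $|\xi|\le1$.
Hence $w=\psi_2*(2u\cos x_1)$, which gives $1\le C\|u\|_\infty$.

Let $\mathbf e_1=(1,0,\dots,0)$.
A direct computation shows that $\sigma_i\nabla u=-\frac12w\,\mathbf e_1+Z$, where
\[
Z=\big(\tfrac12\cos2x_1-2\sin x_1\big)w\,\mathbf e_1+\big(2\cos x_1+\tfrac12\sin2x_1\big)\nabla w .
\]
Here $\|Z\|_\infty\le C$, and $\widehat Z$ is supported in $\{1/2\le|\xi|\le5/2\}$.
The Schwartz solution $\zeta$ of $4\Delta\zeta=-\nabla\cdot Z$ is therefore the convolution of $Z$ with a fixed Schwartz kernel.
It is even in $x_d$, and $\|\nabla\zeta\|_\infty+\|\Delta\zeta\|_\infty\le C$.
Define
\[
u_e=\tfrac18\partial_1\Theta+\zeta,\qquad u_i=u+u_e .
\]
Then $4\Delta u_e=\frac12\partial_1w-\nabla\cdot Z=-\nabla\cdot(\sigma_i\nabla u)$, and $\|\Delta u_e\|_\infty\le C$.
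Since $\sigma_i+\sigma_e=4I$, it follows that $\nabla\cdot(\sigma_i\nabla u_i+\sigma_e\nabla u_e)=0$.
So the first two equations of $(\ast)$ hold with the same source, namely
\[
s=\lambda u+\nabla\cdot(\sigma_e\nabla u_e)=(T\Theta-\partial_1\zeta)\cos x_1+(2-\sin x_1)\Delta u_e .
\]
Thus $\|s\|_\infty\le C$, and Theorem \ref{counter} is proved.\qed

\section{Application to bidomain operators}

Let $\Omega$ be a bounded $C^2$-domain, and let $\sigma_{i,e}$ be as in Section 2.
The bidomain operator $A$ of \cite{BCP} is nonnegative and self-adjoint in $L^2(\Omega)$.
For $\lambda\in\Sigma_{\pi,0}$ and $s\in L^2(\Omega)$, its resolvent is $(\lambda+A)^{-1}s=u=u_i-u_e$, where $u_{i,e}\in H^1(\Omega)$ solve \eqref{weak}.

\begin{corollary}
For each $\varepsilon\in(0,\pi/2)$ there are $C,M>0$ such that
\[
|\lambda|\,\|(\lambda+A)^{-1}s\|_p\le C\|s\|_p
\]
whenever $1\le p\le\infty$, $\lambda\in\Sigma_{\pi-\varepsilon,M}$ and $s\in L^\infty(\Omega)$.
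\end{corollary}

\begin{proof}
We use the following fact about scalar equations \cite[Section 2.4]{Gri}.
If $2\le p<\infty$, a weak $H^1$ solution of the homogeneous conormal problem for $-\nabla\cdot(\sigma_j\nabla\,\cdot\,)$ with right-hand side in $L^p(\Omega)$ belongs to $W^{2,p}(\Omega)$.
In \eqref{weak} the right-hand side is $q_j(s-\lambda u)$.
Starting from $p=2$ and alternating this fact with Sobolev's embedding, we find $u_{i,e}\in W^{2,p}(\Omega)$ for all $p<\infty$.
So the solution is strong, and \eqref{GKest} gives the case $p=\infty$.
The case $p=2$ is \eqref{energy}, and the Riesz--Thorin theorem gives $2<p<\infty$.
The range $1\le p<2$ follows by duality, because the adjoint of $(\lambda+A)^{-1}$ is $(\bar\lambda+A)^{-1}$.
\end{proof}

By the usual contour integral \cite[Chapter 2]{Lun}, $e^{-tA}$ therefore defines an analytic semigroup of angle $\pi/2$ on $L^p(\Omega)$ for $1\le p\le\infty$, where strong continuity at $t=0$ is not claimed for $p=\infty$.
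In particular, the resolvent bounds on which the applications in \cite[Sections 4 and 5]{GK} rest are valid.

\end{document}
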